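\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quadratically constrained quadratic programs on arbitrary graphs:
a sharp phase condition with application to power flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the graph of a complex quadratically constrained quadratic
program and the phases of its coefficients guarantee an exact semidefinite
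relaxation. This happens if and only if the phases have real representatives
whose sum around every cycle lies in $[-\pi,\pi]$. Such programs are solvable
in polynomial time, while copies of any other rational phase pattern give an
NP-hard class. As an application we obtain a condition on line impedances under
which the relaxation of optimal power flow is exact on a meshed network.
\end{abstract}

\section{Introduction}

The standard convex approach to a quadratically constrained quadratic program
(QCQP) is its semidefinite relaxation (SDR). Bose, Gayme, Chandy and Low
\cite{bose} showed that the SDR solves a QCQP in complex variables when the
graph of the problem is a tree and, on each edge, the origin avoids the relative
interior of the convex hull of the coefficients. They also assume a positive
semidefinite objective and a bounded, strictly feasible constraint set. Their
structural hypothesis involves only the graph and the phases of the off-diagonal
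coefficients. We ask for the weakest hypothesis of this kind.

The closest earlier result is that of Sojoudi and Lavaei \cite{sojoudi}. It
covers trees whose coefficients lie in a closed half-plane on each edge (see
also \cite{low}). It also covers real data with a sign condition on every cycle,
extending Kim and Kojima \cite{kim}; certain real or purely imaginary data on
graphs in which no edge lies on two cycles; and combinations of these cases.
Later work, for real variables, gives conditions that also depend on the sizes
of the coefficients \cite{burer,wang,azuma1,azuma2} and rules for gluing exact
subproblems \cite{kojima}. Real data are further covered by work on matrix
completion. Tanigawa \cite{tanigawa} proved that feasible signed completion
problems on signed graphs with no odd-$K_4$ or odd-$K_3^2$ minor have solutions
of real rank at most two, and real rank two corresponds to complex rank one.
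These signed graphs are the subject of an orientation theorem of Gerards
\cite{gerards}, whose condition on cycles is the discrete ancestor of ours.

In this paper we give a condition that is both necessary and sufficient, for
every graph and arbitrary complex phases. Exactness then needs no assumption of
definiteness, boundedness or strict feasibility. We also show that the same
condition separates the polynomially solvable phase patterns from the NP-hard
ones.

Section \ref{sec:qcqp} states and proves the main results. Section
\ref{sec:opf} applies them to optimal power flow (OPF), Section \ref{sec:ex}
works out two examples, and Section \ref{sec:conc} concludes. Some supporting
proofs are deferred to the appendix.

\section{QCQPs and semidefinite relaxation}
\label{sec:qcqp}

Let $C_0,C_1,\dots,C_K$ be arbitrary $n\times n$ Hermitian matrices, let
$b_1,\dots,b_K\in\R$, and write $[n]=\{1,\dots,n\}$.

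\noindent\textbf{Primal problem $P$:}
\[
\underset{x\in\C^n}{\text{minimize}}\ \ x^\HH C_0x
\qquad\text{subject to}\quad x^\HH C_kx\le b_k,\quad k\in[K].
\]
\textbf{Relaxed problem $RP$:}
\[
\underset{W\succeq0}{\text{minimize}}\ \ \tr(C_0W)
\qquad\text{subject to}\quad \tr(C_kW)\le b_k,\quad k\in[K].
\]
Their infima $p_*\ge r_*$ are taken in $[-\infty,+\infty]$. The simple graph
$\mathcal G(P)$ on $[n]$ joins $i\neq j$ when $[C_k]_{ij}\ne0$ for some
$k\ge0$. Our condition confines the coefficients on each edge to a sector of the
complex plane, with center $\gamma_{ij}$ and half-width $\omega_{ij}$.

\begin{condition}\label{cond}
The edges of $\mathcal G(P)$ carry real numbers $\gamma_{ij}=-\gamma_{ji}$ and
$\omega_{ij}=\omega_{ji}\in[0,\pi/2]$ such that:
\begin{enumerate}[(a)]
\item every nonzero $-[C_k]_{ij}$, $0\le k\le K$, has an argument in
$[\gamma_{ij}-\omega_{ij},\gamma_{ij}+\omega_{ij}]$;
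\item every cycle $Z$ of $\mathcal G(P)$, traversed in one direction, satisfies
\begin{equation}\label{eq:cond}
\Big|\sum_{(i,j)\in Z}\gamma_{ij}\Big|+\sum_{(i,j)\in Z}\omega_{ij}\le\pi .
\end{equation}
\end{enumerate}
\end{condition}

Cycles never repeat a vertex or an edge. On a tree, (b) is vacuous and (a) is
the half-plane condition, which follows from the hypothesis of \cite{bose}.

To state necessity, we separate the phases from the other data. A \emph{phase
pattern} $\Gamma$ is a finite loopless multigraph on $[n]$ with edge set $E$.
Each edge $e$ has a reference direction $i\to j$ and a \emph{gain} $g_e\in\C$
with $|g_e|=1$; its gain in the opposite direction is $\bar g_e$. The gain of a
path or cycle is the product of the gains along it. Two parallel edges form a
cycle.

A Hermitian matrix $A$ \emph{conforms} to $\Gamma$ if, for all $i\ne j$, the
number $-A_{ij}$ is a nonnegative combination of the gains of the edges from $i$
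to $j$. The diagonal is unrestricted. For $e:i\to j$ put
$c_e(W)=\Re(\bar g_eW_{ij})$. Then $A$ conforms exactly when there are
$a_e\ge0$ with
\begin{equation}\label{eq:conform}
\tr(AW)=\sum_iA_{ii}W_{ii}-2\sum_{e\in E}a_e\,c_e(W)
\quad\text{for all Hermitian }W .
\end{equation}
The problem $P$ conforms to $\Gamma$ if $C_0,\dots,C_K$ do. It always conforms
to its own pattern $\Gamma(P)$, which has an edge $i\to j$ with gain
$-[C_k]_{ij}/|[C_k]_{ij}|$ for each nonzero entry with $i<j$.

For a cycle $Z$ let $\chi^Z\in\{0,\pm1\}^E$ be its signed incidence vector, and
for $\alpha\in\R^E$ put $\alpha(Z)=\sum_e\chi^Z_e\alpha_e$. A \emph{lift} of
$\Gamma$ is a vector $\alpha\in\R^E$ with $\ee^{\ii\alpha_e}=g_e$ for all $e$. A
lift is \emph{admissible} if
\[
|\alpha(Z)|\le\pi\quad\text{for every cycle $Z$ of }\Gamma,
\]
and $\Gamma$ is admissible if it has such a lift.

The pattern $\Gamma(P)$ is admissible if and only if $P$ satisfies Condition
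\ref{cond}. Indeed, the arguments in (a) form an admissible lift. Conversely, an
admissible lift places the edges from $i$ to $j$ in a smallest interval
$[\gamma_{ij}-\omega_{ij},\gamma_{ij}+\omega_{ij}]$. Cycles of length two give
$2\omega_{ij}\le\pi$, and following the largest or the smallest values around a
cycle gives \eqref{eq:cond}.

Finally, define the closed set
\[
D(\Gamma)=\big\{y\in\R^E:\ \text{some $x$ with $|x_1|=\dots=|x_n|=1$ has }
c_e(xx^\HH)\ge y_e\text{ for all }e\big\}.
\]

\begin{theorem}\label{thm:main}
The following are equivalent for every phase pattern $\Gamma$.
\begin{enumerate}[(a)]
\item $\Gamma$ is admissible.
\item For every $W\succeq0$ there is $x\in\C^n$ with $|x_i|^2=W_{ii}$ for all
$i$ and $x^\HH Ax\le\tr(AW)$ for all $A$ conforming to $\Gamma$.
\item $p_*=r_*$ for every QCQP conforming to $\Gamma$.
\item $p_*=r_*$ for every QCQP conforming to $\Gamma$ that has $C_0=I$, a
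bounded feasible set and a strictly feasible point.
\item $D(\Gamma)$ is convex.
\end{enumerate}
\end{theorem}

Thus, under Condition \ref{cond}, every optimal solution of $RP$ yields one of
$P$, whatever its rank. The next theorem shows that no other efficient method
covers more patterns, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:complexity}
\begin{enumerate}[(a)]
\item Let $P$ have data in $\Q[\ii]$ and satisfy Condition \ref{cond}. Suppose
its feasible set is nonempty and lies in $\{\|x\|^2\le R\}$. Given $P$ and
rationals $R,\zeta>0$, one can compute $x\in\Q[\ii]^n$ with
\[
x^\HH C_0x\le p_*+\zeta,\qquad x^\HH C_kx\le b_k+\zeta\quad(k\in[K])
\]
in time polynomial in the bit length of the input. If the input includes a
rational $\sigma>0$ such that some point meets all constraints with slack
$\sigma$, then $x$ can be taken exactly feasible.
\item Fix an inadmissible pattern $\Gamma$ whose gains are positive multiples of
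elements of $\Q[\ii]$. There is $\varepsilon>0$ for which it is NP-hard to
distinguish $p_*=0$ from $p_*\ge\varepsilon$ among QCQPs conforming to disjoint
unions of copies of $\Gamma$. This holds even if $C_0\succeq0$, the data come
from a fixed finite set, and the hypotheses on the feasible set in (a) hold with
$R=O(n)$ and $\sigma=1$.
\end{enumerate}
\end{theorem}

Away from one boundary case, admissibility is a convex hull condition like that
of \cite{bose}, with paths in place of edges. The proof is in the appendix.

\begin{proposition}\label{prop:theta}
Suppose no cycle of $\Gamma$ has gain $-1$. Then $\Gamma$ is inadmissible if and
only if some two vertices are joined by three internally disjoint paths whose
gains have the origin in the interior of their convex hull.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate. Here we
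prove (a)$\Rightarrow$(b). For $\theta\in\R^n$ and $e:i\to j$ write
$(d\theta)_e=\theta_j-\theta_i$. If $x_i=r_i\ee^{\ii\theta_i}$ and $\alpha$ is
any lift, then
\begin{equation}\label{eq:cx}
c_e(xx^\HH)=r_ir_j\cos\big(\alpha_e+(d\theta)_e\big).
\end{equation}
Given $W\succeq0$, put $r_i=\sqrt{W_{ii}}$ and choose unit vectors $u_i\in\C^n$
with $W_{ij}=r_ir_j\,u_j^\HH u_i$; if $r_i=0$, any $u_i$ will do. Let
$\angle(u,v)=\arccos\Re(v^\HH u)$ be the geodesic distance on the unit sphere of
$\C^n=\R^{2n}$. For $e:i\to j$ define
\begin{equation}\label{eq:cW}
\ell_e=\angle(u_i,g_eu_j)\in[0,\pi],\qquad\text{so that}\qquad
c_e(W)=r_ir_j\cos\ell_e .
\end{equation}
The next lemma adapts to complex gains the cycle inequalities of real matrix
completion \cite{barrett,laurent,tanigawa}.

\begin{lemma}\label{lem:cycle}
If $\alpha$ is admissible, then $|\alpha(Z)|\le\sum_{e\in Z}\ell_e$ for every
cycle $Z$.
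\end{lemma}
\begin{IEEEproof}
Let $Z$ visit $i_0,i_1,\dots,i_L=i_0$, with gains $g_1,\dots,g_L$ in the
direction of travel. Put $v_t=g_1\cdots g_t\,u_{i_t}$. Then
$\angle(v_{t-1},v_t)$ is the value of $\ell$ on the $t$-th edge, and
$v_L=\ee^{\ii\alpha(Z)}v_0$. The triangle inequality gives
\[
\sum_{e\in Z}\ell_e\ \ge\ \angle(v_0,v_L)=\arccos\cos\alpha(Z)=|\alpha(Z)|,
\]
where the last step uses $|\alpha(Z)|\le\pi$.
\end{IEEEproof}

\begin{lemma}\label{lem:potential}
Let $\alpha,\ell\in\R^E$ with $\ell\ge0$ and
$|\alpha(Z)|\le\sum_{e\in Z}\ell_e$ for every cycle $Z$. Then some
$\theta\in\R^n$ satisfies $|\alpha_e+(d\theta)_e|\le\ell_e$ for all $e$.
\end{lemma}
\begin{IEEEproof}
This is the usual criterion for difference constraints. Replace $e:i\to j$ by an
arc $i\to j$ of length $\ell_e-\alpha_e$ and an arc $j\to i$ of length
$\ell_e+\alpha_e$. A directed cycle has length $2\ell_e$ or
$\sum_{e\in Z}\ell_e-\alpha(Z)$, so none is negative. Let $\theta_j$ be the
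least length of a directed path, possibly empty, ending at $j$. Then
$\theta_j\le\theta_i+\ell_e-\alpha_e$ and
$\theta_i\le\theta_j+\ell_e+\alpha_e$.
\end{IEEEproof}

Take $\theta$ from these two lemmas and set $x_i=r_i\ee^{\ii\theta_i}$. By
\eqref{eq:cx} and \eqref{eq:cW}, $c_e(xx^\HH)\ge c_e(W)$ for every $e$. Now
\eqref{eq:conform} gives (b).

\subsection{Proof of Theorem \ref{thm:main}: necessity}

\begin{lemma}
Statement (d) implies statement (e).
\end{lemma}
\begin{IEEEproof}
Suppose $y\in\conv D(\Gamma)\setminus D(\Gamma)$. Then $n\ge2$ and all
$y_e\le1$. Consider the conforming problem
\[
\text{minimize }\|x\|^2\quad\text{subject to}\quad
1\le|x_i|^2\le5\ \ (i\in[n]),\qquad
c_e(xx^\HH)+\|x\|^2\ge y_e+n\ \ (e\in E).
\]
Its feasible set is compact, and $(2,\dots,2)$ is strictly feasible because
$4n-4>n+1$. Since $y\in\conv D(\Gamma)$, some $W\succeq0$ with unit diagonal has
$c_e(W)\ge y_e$ for all $e$. Hence $r_*=n$. A feasible $x$ with $\|x\|^2=n$
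would have all $|x_i|=1$ and would put $y$ in $D(\Gamma)$. Hence $p_*>n$.
\end{IEEEproof}

It remains to prove (e)$\Rightarrow$(a). We minimize a weighted energy over the
phases. Convexity of $D(\Gamma)$ will force the absolute cycle sums of the
minimizer to be the same for almost all weights. Concentrating the weight on one
cycle then bounds its sum by $\pi$.

Every cycle lies in one block of $\Gamma$, and the set $D$ of a block is a
coordinate projection of $D(\Gamma)$. So we may assume that $\Gamma$ is a block
with $m\ge2$ edges and that $D(\Gamma)$ is convex. Any two edges then lie on a
common cycle.

Let $\mathcal B=\{d\theta:\theta\in\R^n\}$. Its orthogonal complement
$\mathcal Z$ is the space of circulations, which is spanned by the vectors
$\chi^Z$. For $S\subseteq E$ regard $\R^S$ as a subspace of $\R^E$, and write
$v_S$ for the orthogonal projection of $v$ onto it.

\begin{lemma}\label{lem:dim}
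If $\emptyset\ne S\ne E$, then
$\dim(\mathcal B\cap\R^S)+\dim(\mathcal Z\cap\R^S)\le|S|-1$.
\end{lemma}
\begin{IEEEproof}
The two subspaces of $\R^S$ are orthogonal. Take a cycle $Z$ meeting both $S$
and $E\setminus S$. The vector $\chi^Z_S$ is orthogonal to $\mathcal B\cap\R^S$.
It is not a circulation, since its support is a nonempty forest. Thus
$\mathcal Z\cap\R^S$ is smaller than the orthogonal complement of
$\mathcal B\cap\R^S$ in $\R^S$.
\end{IEEEproof}

Define
\[
\mathcal A=\big\{\beta\in(-\pi,\pi)^E:\ \text{some $\theta$ has }
\ee^{\ii\beta_e}=g_e\ee^{\ii(d\theta)_e}\text{ for all }e\big\}.
\]
As $\Gamma$ has no loops, a dense set of $\theta$ gives elements of
$\mathcal A$. By compactness of the torus, $\mathcal A$ is relatively closed in
$(-\pi,\pi)^E$. For $\beta\in\mathcal A$, each $\beta(Z)$ is bounded and is
fixed modulo $2\pi$, so it has finitely many possible values. Consequently
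$\mathcal A$ meets only finitely many cosets of $\mathcal B$.

For $|t|<\pi$ and $w\in\Omega:=(0,\infty)^E$ put
\[
h(t)=-\log\frac{1+\cos t}{2},\qquad F_w(\beta)=\sum_{e\in E}w_e\,h(\beta_e).
\]
The function $h$ is nonnegative, even and convex, with $h'(t)=\tan(t/2)$, and it
tends to infinity as $|t|\to\pi$. Let $M(w)$ be the set of minimizers of $F_w$
on $\mathcal A$.

\begin{lemma}\label{lem:min}
Let $w\in\Omega$.
\begin{enumerate}[(i)]
\item $M(w)\ne\emptyset$. If $w^t\to w$ and $\beta^t\in M(w^t)$, then a
subsequence of $(\beta^t)$ converges to a point of $M(w)$.
\item If $\beta\in M(w)$, then $\big(w_e\tan(\beta_e/2)\big)_{e\in E}\in\mathcal Z$.
\item If $\beta,\beta'\in M(w)$, then $|\beta_e|=|\beta'_e|$ for all $e$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) The sublevel sets of $F_w$ in $\mathcal A$ are compact, so a minimizer
exists. For every $\hat\beta\in\mathcal A$ we have
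$F_{w^t}(\beta^t)\le F_{w^t}(\hat\beta)$. As $w^t\ge w/2$ for large $t$, the
$\beta^t$ stay in one sublevel set of $F_w$. Pass to the limit along a
convergent subsequence.

(ii) We have $\beta+d\theta\in\mathcal A$ for small $\theta$. So the gradient of
$F_w$ at $\beta$ is orthogonal to $\mathcal B$.

(iii) By \eqref{eq:cx}, the vectors $(\cos\beta_e)_e$ and $(\cos\beta'_e)_e$ lie
in $D(\Gamma)$. So does their midpoint, whose coordinates exceed $-1$. Hence
some $\beta''\in\mathcal A$ has
$\cos\beta''_e\ge(\cos\beta_e+\cos\beta'_e)/2$ for all $e$. The function
$s\mapsto-\log((1+s)/2)$ is decreasing and strictly convex. Therefore
$F_w(\beta'')<F_w(\beta)$ unless $\cos\beta_e=\cos\beta'_e$ for all $e$.
\end{IEEEproof}

Let $\mathcal E$ be the set of $w\in\Omega$ for which $M(w)$ contains
$\beta,\beta'$ with $\beta'\notin\{\beta,-\beta\}$. The key point is that
$\mathcal E$ has codimension at least two. As in the von Neumann--Wigner rule
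for eigenvalue crossings, a generic path will therefore avoid it.

\begin{lemma}\label{lem:codim}
$\mathcal E$ is covered by finitely many smooth images of open subsets of affine
spaces of dimension at most $m-2$.
\end{lemma}
\begin{IEEEproof}
Take $w\in\mathcal E$ with such $\beta,\beta'$. By Lemma \ref{lem:min}(iii), $E$
is partitioned into
\[
S=\{e:\beta'_e=\beta_e\ne0\},\quad T=\{e:\beta'_e=-\beta_e\ne0\},\quad
N=\{e:\beta'_e=\beta_e=0\}.
\]
Both $S$ and $T$ are nonempty. There are finitely many possibilities for this
partition and for the cosets $\beta+\mathcal B$ and $\beta'+\mathcal B$. Fix one
of them.

The vector $\beta_S=(\beta+\beta')/2$ lies in $\R^S$ and in a fixed coset of
$\mathcal B$, hence in a fixed translate of $\mathcal B\cap\R^S$. Likewise
$\beta_T=(\beta-\beta')/2$ lies in a fixed translate of $\mathcal B\cap\R^T$.
Let $f,f'$ be the circulations that Lemma \ref{lem:min}(ii) attaches to
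$\beta,\beta'$. Since the tangent is odd,
\[
f_S=(f+f')/2\in\mathcal Z\cap\R^S,\qquad f_T=(f-f')/2\in\mathcal Z\cap\R^T .
\]
By Lemma \ref{lem:dim}, the tuple $(\beta_S,f_S,\beta_T,f_T,w_N)$ lies in a
fixed affine space of dimension at most
\[
(|S|-1)+(|T|-1)+|N|=m-2 .
\]
It lies in the open subset where $0<|\beta_e|<\pi$ for all $e\in S\cup T$. There
$w$ is a smooth function of the tuple, because $w_e=f_e/\tan(\beta_e/2)$ on
$S\cup T$.
\end{IEEEproof}

In particular $\mathcal E$ has measure zero. Fix
$w^0\in\Omega\setminus\mathcal E$ and $\beta^0\in M(w^0)$.

\begin{lemma}\label{lem:const}
For almost every $w\in\Omega$, every $\beta\in M(w)$ satisfies
$|\beta(Z)|=|\beta^0(Z)|$ for all cycles $Z$.
\end{lemma}
\begin{IEEEproof}
If the segment $[w^0,w]$ meets $\mathcal E$, then $w=w^0+s(v-w^0)$ for some
$s\in\R$ and $v\in\mathcal E$. By Lemma \ref{lem:codim}, such $w$ lie in
finitely many smooth images of sets of dimension at most $m-1$. They form a null
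set.

Take any other $w$. At each point of $[w^0,w]\subset\Omega$ the minimizers agree
up to sign, so $|\beta(Z)|$ is a well-defined function on the segment. It is
continuous by Lemma \ref{lem:min}(i) and takes finitely many values. Hence it is
constant.
\end{IEEEproof}

\begin{lemma}
$|\beta^0(Z)|\le\pi$ for every cycle $Z$.
\end{lemma}
\begin{IEEEproof}
Suppose that $Z$ has $L\ge2$ edges and $|\beta^0(Z)|>\pi$. Choose
$\phi\in[-\pi,\pi]$ congruent to $\beta^0(Z)$ modulo $2\pi$. Then
\[
L\,h(\phi/L)<L\,h\big(\beta^0(Z)/L\big)=:\mu .
\]
The gain of $Z$ is $\ee^{\ii\phi}$. So we can choose $\theta$, vertex by vertex
along $Z$, with $g_e\ee^{\ii(d\theta)_e}=\ee^{\ii\chi^Z_e\phi/L}$ for all
$e\in Z$. A small perturbation of $\theta$ gives $\hat\beta\in\mathcal A$ with
$\sum_{e\in Z}h(\hat\beta_e)<\mu$. The set
\[
\{w\in\Omega:\ w_e>1\text{ for }e\in Z,\ F_w(\hat\beta)<\mu\}
\]
is open. It is nonempty, as one sees by taking $w$ close to $1$ on $Z$ and close
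to $0$ elsewhere. Choose $w$ in it to which Lemma \ref{lem:const} applies, and
let $\beta\in M(w)$. Jensen's inequality gives
\[
F_w(\beta)\ge\sum_{e\in Z}h(\chi^Z_e\beta_e)\ge L\,h\big(\beta(Z)/L\big)
=\mu>F_w(\hat\beta),
\]
a contradiction.
\end{IEEEproof}

By the definition of $\mathcal A$, the vector $\beta^0-d\theta$ is a lift for
some $\theta$. It has the same cycle sums as $\beta^0$, so it is admissible.
Theorem \ref{thm:main} follows.

\subsection{Proof of Theorem \ref{thm:complexity}}

Part (a) combines the SDR with the shortest path computation of Lemma
\ref{lem:potential}. The appendix shows how to find the lift and how to control
rounding. Here we prove (b) by reduction from 3SAT.

By Theorem \ref{thm:main}, the closed set $D(\Gamma)$ is not convex. So it
contains two points $p,q$ such that the open segment between them misses
$D(\Gamma)$. Choose $\rho_e>0$ with $\rho_eg_e\in\Q[\ii]$. Decreasing
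coordinates keeps a point in $D(\Gamma)$. After a small decrease we may
therefore assume that $p,q\in D(\Gamma)$, that all $\rho_ep_e$ and $\rho_eq_e$
are rational, and that $(1-\tau)p+\tau q\notin D(\Gamma)$ for
$\tau\in[1/4,3/4]$.

A \emph{gadget} consists of a vector $z$ indexed by the vertices of $\Gamma$ and
a scalar $v$. Writing $\tau=|v|^2$, its constraints are
\[
1\le|z_i|^2\le1,\qquad \tau\le1,\qquad
\rho_ec_e(zz^\HH)\ge\rho_e\big((1-\tau)p_e+\tau q_e\big)\quad(e\in E).
\]
They have solutions with $\tau=0$ and with $\tau=1$, but none with
$\tau\in[1/4,3/4]$. By compactness there is $\varepsilon\in(0,1/4)$ such that
$\tau\in[1/4,3/4]$ remains impossible when each inequality is relaxed by
$\varepsilon$.

Given a 3CNF formula, take one gadget for each Boolean variable, and give its
two literals the values $\tau$ and $1-\tau$. For each clause, require the values
of its literals to sum to at least $1$. Relax every inequality so far by
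$|s|^2$, where $s$ is a new variable. Add the constraint $|s|^2\le B$ for a
large constant $B$, and minimize $|s|^2$. Each scalar $v$ or $s$ is placed at a
vertex of a further copy of $\Gamma$, whose unused variables are bounded by $1$
in modulus. The scalars enter only through diagonal entries, so the problem
conforms to a disjoint union of copies of $\Gamma$. Every variable is bounded by
a constant. Taking $|s|^2=B-1$ and all other variables zero leaves slack at
least $1$ in every constraint.

If the formula is satisfiable, then $p_*=0$. Conversely, take a feasible point
with $|s|^2<\varepsilon$. Each clause has sum above $3/4$, so one of its
literals has value above $1/4$, and hence above $3/4$. Setting a variable to
true when $\tau>1/2$ satisfies the formula. This proves (b).

\begin{remark}
The algorithm in (a) never has to verify Condition \ref{cond}, and verifying it
is coNP-hard in general. Indeed, replace each edge of a simple graph on $n\ge3$
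vertices by two edges with gains $\ee^{\pm\ii\omega}$, where
$\pi/n<\omega<\pi/(n-1)$ and $\tan\omega$ is rational. By \eqref{eq:cond}, the
pattern is admissible exactly when the graph has no Hamiltonian cycle.
\end{remark}

\begin{remark}
Linear terms are covered by adding a variable $x_0$ with $|x_0|=1$, which
becomes one more vertex of the pattern. Necessity in Theorem \ref{thm:main}
concerns the whole class of problems with a given pattern. A single instance
with an inadmissible pattern may still have an exact SDR because of the sizes of
its coefficients or the number of its constraints.
\end{remark}

\section{Optimal power flow: an application}
\label{sec:opf}

\subsection{Prior work}

The tutorial \cite{low} surveys exactness conditions for radial networks,
including that of \cite{bose}, and singles out meshed AC networks as the case in
which such conditions are lacking. The radial results extend to meshed networks
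that have tunable phase shifters \cite{farivar,low}. Madani, Sojoudi and Lavaei
\cite{madani} treat networks whose cycles are edge-disjoint triangles, with line
capacities modeled by voltage differences. The result below allows any topology
and needs no phase shifters. Instead it restricts the impedances and, like the
load over-satisfaction case of \cite{bose}, has no lower bounds on injections.

\subsection{Problem formulation}

Let line $i\sim j$ have impedance $z_{ij}=|z_{ij}|\ee^{\ii\vartheta_{ij}}$ with
$\vartheta_{ij}\in(0,\pi/2)$, and let bus $k$ have shunt admittance $y_{kk}$.
The voltages $V\in\C^n$ determine the flows and injections
\[
P_{ij}+\ii Q_{ij}=\frac{|V_i|^2-V_i\bar V_j}{\bar z_{ij}},\qquad
P_k+\ii Q_k=\bar y_{kk}|V_k|^2+\sum_{j\sim k}(P_{kj}+\ii Q_{kj}).
\]
Fix $\lambda_k\ge0$ and $\nu_k\in\R$.

\noindent\textbf{Optimal power flow problem $OPF$:}
\begin{align*}
\underset{V\in\C^n}{\text{minimize}}\quad
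&\sum_k\big(\lambda_kP_k+\nu_k|V_k|^2\big)\\
\text{subject to}\quad
&\underline W_k\le|V_k|^2\le\overline W_k,\quad P_k\le\overline P_k,\quad
Q_k\le\overline Q_k, &&k\in[n],\\
&P_{ij}\le\overline F_{ij},\quad P_{ji}\le\overline F_{ji},\quad
P_{ij}+P_{ji}\le\overline L_{ij}, &&i\sim j.
\end{align*}
Here $\underline W_k>0$, and each upper bound is an arbitrary real number or
$+\infty$. In particular, the two flow limits of a line may differ or be
negative.

\subsection{Semidefinite relaxation of OPF over meshed networks}

Put $\omega_{ij}=\vartheta_{ij}$ if $\overline Q_i=\overline Q_j=+\infty$, and
$\omega_{ij}=\max\{\vartheta_{ij},\pi/2-\vartheta_{ij}\}$ otherwise.

\begin{theorem}\label{thm:opf}
\begin{enumerate}[(a)]
\item If $\sum_{(i,j)\in Z}\omega_{ij}\le\pi$ for every cycle $Z$ of the
network, then $OPF$ and its SDR have the same value, and every optimal solution
of the SDR yields one of $OPF$.
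\item If moreover these inequalities are strict, the network is connected and
all $\lambda_k>0$, then every optimal solution of the SDR has rank one.
\item If $\sum_{(i,j)\in Z}\vartheta_{ij}>\pi$ for some cycle, then there are
voltage and flow limits for which the SDR is feasible and $OPF$ is not.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) On the line $i\to j$, the forms $P_{ij},P_{ji},Q_{ij},Q_{ji}$ contribute
gains with respective arguments $-\vartheta_{ij}$, $\vartheta_{ij}$,
$\pi/2-\vartheta_{ij}$ and $\vartheta_{ij}-\pi/2$. Up to diagonal terms, every
form in $OPF$ is a nonnegative combination of these. The last two occur only if
$\overline Q_i$ or $\overline Q_j$ is finite. So Condition \ref{cond} holds with
$\gamma=0$, and Theorem \ref{thm:main} applies.

(b) Since $\omega_{ij}<\pi/2$, the lift from (a) now has $|\alpha(Z)|<\pi$ on
every cycle of the pattern. Let $W$ be optimal, with $u_i$ and $\ell$ as in
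\eqref{eq:cW}. Each line $i\sim j$ carries an edge $e$ with $a_e>0$ in the
expansion \eqref{eq:conform} of the objective. We claim that $u_i$ is a scalar
multiple of $u_j$. This is clear if $\ell_e=0$.

If $\ell_e>0$, then $e$ lies on a cycle $Z$ with equality in Lemma
\ref{lem:cycle}. Otherwise we could decrease $\ell_e$ slightly before applying
Lemma \ref{lem:potential}. As $r_ir_j>0$, that would give a feasible point of
cost below that of $W$. Equality places all the points $v_t$ of Lemma
\ref{lem:cycle} on a shortest arc from $v_0$ to $\ee^{\ii\alpha(Z)}v_0$. Since
$|\alpha(Z)|<\pi$, this arc is unique and consists of scalar multiples of $v_0$.
The claim follows, and by connectedness $W$ has rank one.

(c) Let $\Gamma$ have two edges with gains $\ee^{\pm\ii\vartheta_{ij}}$ on each
line. A sector containing both has half-width at least $\vartheta_{ij}$, so
$\Gamma$ is inadmissible by \eqref{eq:cond}. Theorem \ref{thm:main} provides
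$y\in\conv D(\Gamma)\setminus D(\Gamma)$. Fix all voltage magnitudes at $1$.
Then $P_{ij}=(\cos\vartheta_{ij}-c_e(VV^\HH))/|z_{ij}|$ for one of the two edges
$e$ on the line, and $P_{ji}$ has the same form with the other. Take
$(\cos\vartheta_{ij}-y_e)/|z_{ij}|$ as the corresponding flow limit, and drop
all other bounds. The SDR is feasible because $y\in\conv D(\Gamma)$, and $OPF$
is infeasible because $y\notin D(\Gamma)$.
\end{IEEEproof}

Without reactive power limits, (a) and (c) together characterize the networks on
which the SDR is exact for all data. For instance, if every line has
reactance-to-resistance ratio at most $0.3$, then (a) covers every network whose
cycles have at most ten lines. With upper limits on reactive power, it covers
networks whose cycles are triangles when the ratios lie in $[1/\sqrt3,\sqrt3]$.

\section{Worked examples}
\label{sec:ex}

In both examples the indices are cyclic and $|x_i|=1$ is imposed for all $i$.

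\emph{Example 1:} Let $n=3$ and maximize
$\sum_i\Re(\ee^{-\ii\pi/4}x_i\bar x_{i+1})$. The cycle sum is $3\pi/4$, so the
SDR is exact. The value is $3/\sqrt2$, because $(1,1,1)$ is a leading
eigenvector of the circulant objective matrix. If only the $2\times2$ principal
submatrices of $W$ are required to be positive semidefinite, then
$W_{i,i+1}=\ee^{\ii\pi/4}$ gives the value $3$. So the second-order cone
relaxation, which suffices on trees, cannot replace the SDR in Theorem
\ref{thm:main}.

\emph{Example 2:} Let $n=4$ and $\kappa>0$, and impose
\[
\Re(x_i\bar x_{i+1})\pm\kappa\Im(x_i\bar x_{i+1})\ge\frac{1\pm\kappa}{2},
\qquad i\in[4].
\]
The gains are $\ee^{\pm\ii\arctan\kappa}$, so Condition \ref{cond} holds exactly
when $\kappa\le1$. The SDR is feasible for every $\kappa$: the average of
$xx^\HH$ over $x=(1,1,1,1)$ and $x=(1,-\ii,-1,\ii)$ has $W_{i,i+1}=(1+\ii)/2$.
For $\kappa\le1$ the point $(1,1,1,1)$ is feasible. For $\kappa>1$ write
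$x_i\bar x_{i+1}=\ee^{\ii\delta_i}$ with $|\delta_i|\le\pi$. Adding the two
constraints gives $\cos\delta_i\ge1/2$, and the one with the plus sign gives
$\sin\delta_i>0$. Hence $0<\sum_i\delta_i\le4\pi/3$, which is impossible for a
multiple of $2\pi$. The QCQP thus becomes infeasible precisely when Condition
\ref{cond} fails.

\section{Conclusion}
\label{sec:conc}

A phase pattern guarantees an exact semidefinite relaxation precisely when it
has a lift with all cycle sums in $[-\pi,\pi]$. For classes of QCQPs defined by
rational phase patterns and closed under disjoint union, this is also the
boundary between polynomial solvability and NP-hardness. In power flow it bounds
the total impedance angle around each loop of the network.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:theta}}

For an admissible lift, the sums along three internally disjoint paths with the
same ends differ pairwise by at most $\pi$. So the three gains lie in a closed
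half-plane, and the origin is not interior to their convex hull.

Conversely, suppose the gains of every such triple $X_1,X_2,X_3$ lie in a closed
half-plane. Let $\phi(Z)\in(-\pi,\pi)$ be the principal argument of the gain of
a cycle $Z$. Write $X_r-X_s$ for the cycle that follows $X_r$ and returns along
$X_s$. Choose arguments $t_1,t_2,t_3$ of the three gains in an interval of
length $\pi$. No cycle has gain $-1$, so $\phi(X_r-X_s)=t_r-t_s$. Hence
\begin{equation}\label{eq:theta}
\phi(X_1-X_2)=\phi(X_1-X_3)+\phi(X_3-X_2).
\end{equation}
Fix a maximal spanning forest, and choose a lift $\alpha$ with
$\alpha(Z)=\phi(Z)$ on its fundamental cycles. We prove $\alpha(Z)=\phi(Z)$ for
all $Z$ by induction on the number of non-forest edges of $Z$.

If there are at least two, deleting them cuts $Z$ into at least two pieces. Let
$X_3$ be a shortest forest path joining vertices in different pieces. It has no
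edge or inner vertex on $Z$. Its ends split $Z$ into paths $X_1,X_2$, each
containing a non-forest edge. The induction hypothesis applies to $X_1-X_3$ and
$X_3-X_2$, and \eqref{eq:theta} gives $\alpha(Z)=\phi(Z)$. Thus $\alpha$ is
admissible.

\subsection{Proof of Theorem \ref{thm:complexity}(a)}

We first find the lift. The argument resembles Camion's proof that a totally
unimodular signing of a matrix is essentially unique \cite{camion}. A lift is
stored as a list of integer multiples of $2\pi$ to be added to the principal
arguments of the gains.

\begin{lemma}\label{lem:lift}
For each block of an admissible pattern $\Gamma(P)$, one can compute in
polynomial time at most two lifts, at least one of which is admissible.
\end{lemma}
\begin{IEEEproof}
Let $\alpha$ be an unknown admissible lift of the block. If every fundamental
cycle of a spanning tree has gain $1$, then $\alpha$ has sum zero on each of
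them, and any lift with this property will do. Otherwise take a cycle $Z_0$ with
gain different from $1$. There are at most two possibilities for
$\phi=\alpha(Z_0)\in[-\pi,\pi]\setminus\{0\}$. We construct one lift for each.

Build the block from $Z_0$ by adding open ears $X_1,X_2,\dots$ one at a time. By
Menger's theorem, the graph built before $X_t$ contains two disjoint paths,
possibly trivial, from the ends of $X_t$ to $Z_0$. Stop them where they first
meet $Z_0$. Together with $X_t$ and the two arcs of $Z_0$, they form two cycles
$Z_t,Z'_t$, which we orient so that $\chi^{Z'_t}=\chi^{Z_t}+\chi^{Z_0}$. Both
$\alpha(Z_t)$ and $\alpha(Z_t)+\phi$ lie in $[-\pi,\pi]$, so
\[
|\alpha(Z_t)+\phi/2|\le\pi-|\phi|/2 .
\]
Thus $\alpha(Z_t)$ is the unique argument of the gain of $Z_t$ nearest to
$-\phi/2$. The number $\phi$ is a nonzero argument of an element of $\Q[\ii]$ of
polynomial bit length. So $\log(1/|\phi|)$ is polynomially bounded, and
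polynomial precision identifies $\alpha(Z_t)$.

Choose a lift with sum $\phi$ on $Z_0$. For $t=1,2,\dots$, adjust one edge of
$X_t$ by a multiple of $2\pi$ to obtain the required sum on $Z_t$. This leaves
the earlier sums unchanged. The cycles $Z_0,Z_1,\dots$ form a basis of the
circulation space. Hence, for the correct $\phi$, the resulting lift has the
same cycle sums as $\alpha$.
\end{IEEEproof}

Let $\Lambda\ge1$ be a rational upper bound on $\sum_{i,j}|[C_k]_{ij}|$ for all
$k$.

\emph{Solving the relaxation.} The convex body
$\mathcal S=\{W\succeq0:\tr W\le R\}$ contains the Frobenius ball of radius
$R/(2n)$ about $RI/(2n)$. For rational $t$ let
\[
\Phi_t(W)=\max\Big\{\tr(C_0W)-t,\ \max_{k\in[K]}\big(\tr(C_kW)-b_k\big)\Big\}.
\]
The ellipsoid method minimizes a computable convex function to any prescribed
accuracy, in polynomial time, over a convex body with a membership test and
known inner and outer balls \cite[Ch.~4]{gls}. Moving its output slightly
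towards $RI/(2n)$, we get a rational positive definite $W_t\in\mathcal S$ with
$\Phi_t(W_t)\le\min_{\mathcal S}\Phi_t+\zeta/4$. Accept $t$ if
$\Phi_t(W_t)\le\zeta/4$. Every $t\ge p_*$ is accepted, in particular
$t=\Lambda R$, while $t=-\Lambda R-\zeta$ is rejected. Bisection finds an
accepted value within $\zeta/4$ of a rejected one. Its matrix $W$ satisfies
\[
\tr(C_0W)\le p_*+\zeta/2,\qquad \tr(C_kW)\le b_k+\zeta/2\quad(k\in[K]).
\]

\emph{Recovering the phases.} Put $\delta=\zeta/(16\Lambda R)$. For each block
and each lift $\alpha$ from Lemma \ref{lem:lift}, compute rationals
$\tilde\alpha_e$ and $\tilde\ell_e$ within $\delta$ of $\alpha_e$ and of the
number $\ell_e$ in \eqref{eq:cW}. Apply the Bellman--Ford algorithm to the
system
\[
|\tilde\alpha_e+(d\theta)_e|\le\tilde\ell_e+2\delta .
\]
By Lemmas \ref{lem:cycle} and \ref{lem:potential}, it is solvable for at least
one of the lifts. Any solution, for either lift, has
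$\cos(\alpha_e+(d\theta)_e)\ge\cos\ell_e-4\delta$. Add constants to the
solutions on the blocks so that they agree at cut vertices, and put
$x_i=\sqrt{W_{ii}}\,\ee^{\ii\theta_i}$. Then
\[
x^\HH C_kx\le\tr(C_kW)+4\delta\Lambda R=\tr(C_kW)+\zeta/4,\qquad 0\le k\le K .
\]
Rounding $x$ to polynomially many bits costs at most another $\zeta/4$. This
proves the first assertion.

\emph{Exact feasibility.} Let $\hat x$ have slack $\sigma$, let $x_*$ be
optimal, and put $\eta=\min\{1,\zeta/(4\Lambda R)\}$. Replace each $b_k$ by
$b_k-\eta\sigma$. The matrix $(1-\eta)x_*x_*^\HH+\eta\hat x\hat x^\HH$ is
feasible for the relaxation of this tightened problem, with cost at most
$p_*+\zeta/2$. By Theorem \ref{thm:main}(b), the tightened QCQP is feasible with
value at most $p_*+\zeta/2$. Applying the first assertion to it with accuracy
$\min\{\zeta/2,\eta\sigma\}$ gives a feasible point of $P$ of cost at most
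$p_*+\zeta$.

\begin{thebibliography}{99}
\bibitem{bose} S. Bose, D. F. Gayme, K. M. Chandy and S. H. Low, ``Quadratically
constrained quadratic programs on acyclic graphs with application to power
flow,'' arXiv:1203.5599, 2012.
\bibitem{sojoudi} S. Sojoudi and J. Lavaei, ``Exactness of semidefinite
relaxations for nonlinear optimization problems with underlying graph
structure,'' \emph{SIAM J. Optim.}, vol. 24, 2014.
\bibitem{low} S. H. Low, ``Convex relaxation of optimal power flow, Part II:
Exactness,'' \emph{IEEE Trans. Control Netw. Syst.}, 2014; arXiv:1405.0814.
\bibitem{kim} S. Kim and M. Kojima, ``Exact solutions of some nonconvex
quadratic optimization problems via SDP and SOCP relaxations,'' \emph{Comput.
Optim. Appl.}, vol. 26, 2003.
\bibitem{burer} S. Burer and Y. Ye, ``Exact semidefinite formulations for a
class of (random and non-random) nonconvex quadratic programs,'' \emph{Math.
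Program.}, vol. 181, 2020.
\bibitem{wang} A. L. Wang and F. K{\i}l{\i}n\c{c}-Karzan, ``On the tightness of
SDP relaxations of QCQPs,'' \emph{Math. Program.}, vol. 193, 2022.
\bibitem{azuma1} G. Azuma, M. Fukuda, S. Kim and M. Yamashita, ``Exact SDP
relaxations of quadratically constrained quadratic programs with forest
structures,'' \emph{J. Global Optim.}, vol. 82, 2022.
\bibitem{azuma2} G. Azuma, M. Fukuda, S. Kim and M. Yamashita, ``Exact SDP
relaxations for quadratic programs with bipartite graph structures,''
arXiv:2204.09509, 2022.
\bibitem{kojima} M. Kojima, S. Kim and N. Arima, ``Local-to-global exactness of
SDP relaxations for sparse QCQPs,'' arXiv:2606.21823, 2026.
\bibitem{tanigawa} S. Tanigawa, ``The signed positive semidefinite matrix
completion problem for odd-$K_4$ minor free signed graphs,'' arXiv:1603.08370,
2016.
\bibitem{gerards} A. M. H. Gerards, ``An orientation theorem for graphs,''
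\emph{J. Combin. Theory Ser. B}, vol. 62, pp. 199--212, 1994.
\bibitem{barrett} W. Barrett, C. R. Johnson and P. Tarazaga, ``The real positive
definite completion problem for a simple cycle,'' \emph{Linear Algebra Appl.},
vol. 192, 1993.
\bibitem{laurent} M. Laurent, ``The real positive semidefinite completion
problem for series-parallel graphs,'' \emph{Linear Algebra Appl.}, vol. 252,
1997.
\bibitem{farivar} M. Farivar and S. H. Low, ``Branch flow model: relaxations and
convexification (Parts I, II),'' arXiv:1204.4865, 2012.
\bibitem{madani} R. Madani, S. Sojoudi and J. Lavaei, ``Convex relaxation for
optimal power flow problem: mesh networks,'' \emph{IEEE Trans. Power Syst.},
vol. 30, 2015.
\bibitem{camion} P. Camion, ``Characterization of totally unimodular matrices,''
\emph{Proc. Amer. Math. Soc.}, vol. 16, 1965.
\bibitem{gls} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{Geometric
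Algorithms and Combinatorial Optimization}. Springer, 1988.
\end{thebibliography}
\end{document}
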